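\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Arn}{Arn}
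\renewcommand{\labelenumi}{(\alph{enumi})}

\title{K-stability of Fano hypersurfaces of small index in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
\textsc{Abstract:} We study the stability thresholds of smooth hypersurfaces over an algebraically closed field of any characteristic. We prove that every smooth Fano hypersurface of dimension $n\geq 3$ and index $r$ is uniformly K-stable when $r=1$ or $n\geq 14r^2$. Over the complex numbers and for large $r$, this improves the range $n\geq r^3$ of Abban--Zhuang. We also extend to positive characteristic the sharp lower bound for the $\alpha$-invariant of a smooth hypersurface, together with its equality case.
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X\subset\bP^{n+1}$ be a smooth hypersurface of degree $d$ and dimension $n\geq 3$ over an algebraically closed field $k$, and let $H$ be its hyperplane class. Then $-K_X=rH$ with $r=n+2-d$, and $X$ is Fano when its \emph{index} $r$ is positive. The K-stability of $X$ is governed by the \emph{stability threshold} $\delta(X,H)$, which compares the log discrepancy of each divisor over $X$ with the average order of vanishing of forms along it. One says that $X$ is \emph{uniformly K-stable} if $\delta(X,H)>r$ (Definition~\ref{def:thresholds}). We are interested in the following:

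\begin{question}\label{question}
Is every smooth Fano hypersurface of degree at least $3$ uniformly K-stable?
\end{question}

Over $\bC$ this is a well-known open problem \cite[Problem 6]{XZ26}. The answer is positive for $r=1$ by Fujita \cite{Fuj19}, and for $r=2$ or $n\geq r^3$ by Abban and Zhuang \cite{AZ22,AZ23}; see \cite{Hu26} for a recent summary. In characteristic $p>0$ we are not aware of an answer even for $r=1$.

The complex arguments do not carry over. They appeal to vanishing theorems, and the one in \cite{AZ23} needs divisors to have small multiplicity at very general points of curves. In characteristic $p$ there are smooth hypersurfaces with a hyperplane section of multiplicity at least $d-1$ at \emph{every} point (Example~\ref{example:Fermat}). Nonetheless, we prove:

\begin{introthm}[Corollary~\ref{cor:higher_index} and Theorem~\ref{thm:index_one}]\label{thm:A}
Let $X$ be a smooth Fano hypersurface of dimension $n\geq3$ and index $r$, over an algebraically closed field of any characteristic. If $r=1$ or $n\geq 14r^2$, then $X$ is uniformly K-stable.
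\end{introthm}

For $r>14$ this range is larger than that of \cite{AZ23}. When $r\geq 2$ the theorem follows from a bound that does not require $X$ to be Fano:

\begin{introthm}[Theorem~\ref{thm:delta}]\label{thm:B}
If $2\leq d\leq n^2/2$, then in any characteristic
\[
\delta(X,H)\geq \frac{n+1}{2\sqrt{2d}+6}.
\]
\end{introthm}

Here is the strategy. The flag method of \cite{AZ22} reduces the problem to a linear section of $X$, which we take of dimension about $\sqrt{2d}$. On that section, a valuation centered at a point assigns a weighted multiplicity to every cycle. We bound it, in all codimensions, by the degree of the cycle and the log discrepancy (Proposition~\ref{prop:cycles}). Hence a linear system that vanishes to high order has base cycles of large degree, and so it has few sections (Proposition~\ref{prop:tail}).

The bound on cycles comes from generic projections, which were used for related purposes in \cite{Puk02,dFEM03}. In positive characteristic a valuation can be wildly ramified or residually inseparable along a projection. To deal with this, we read off from its generic arc a sequence of integers, the \emph{radii}. They control Hasse derivatives of all orders, and their sum is at most the log discrepancy (Proposition~\ref{prop:radii}).

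The case $r=1$ rests on a sharp bound for the $\alpha$-invariant. Over $\bC$ this bound goes back to Cheltsov \cite{Che01}; see also \cite{dFEM03}, and \cite{Zhua20} for the equality case.

\begin{introthm}[Theorem~\ref{thm:alpha}]\label{thm:C}
Suppose that $k$ has characteristic $p>0$ and that $d\geq 2$. Then $\alpha(X,H)\geq\min\{1,n/d\}$. When $d>n$, equality holds if and only if some hyperplane section of $X$ has a point of multiplicity $d$.
\end{introthm}

The analogous inequality for $F$-pure thresholds is false (Example~\ref{example:Fermat}). Our proof still goes through the trace of Frobenius, but needs a splitting only away from finitely many points. A continuity argument on a one-parameter family of filtrations takes the place of Nadel vanishing.

\begin{remark}
We do not answer Question~\ref{question} in full: for $r\geq2$ our results apply when $n+1>r(2\sqrt{2d}+6)$. In positive characteristic we take the inequality $\delta(X,H)>r$ as the definition of uniform K-stability, and we do not discuss test configurations. Resolution of singularities is not used.
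\end{remark}

\medskip
The plan of the article is the following. Section~\ref{section:definitions} fixes the terminology. Section~\ref{section:prelim} proves, in any characteristic, a few statements that are familiar over $\bC$. We construct the radii in Section~\ref{section:radii} and apply them to cycles in Section~\ref{section:cycles}. Theorem~\ref{thm:B} is proved in Section~\ref{section:delta}. Theorem~\ref{thm:C} and the index one case are proved in Section~\ref{section:alpha}.

\section{Definitions}\label{section:definitions}

\subsection{Notations and conventions}
The field $k$ is algebraically closed, and its characteristic is arbitrary until Section~\ref{section:alpha}. The letter $X$ denotes a smooth hypersurface $V(F)\subset\bP^{n+1}$ of degree $d\geq2$ and dimension $n\geq2$. We put $h_X(m)=h^0(X,mH)$.

A \emph{divisor over} a smooth variety $U$ is a prime divisor $E$ on a normal birational model $U'\to U$. Its log discrepancy is $A(E)=1+\ord_EK_{U'/U}$. We write $\ell(-)$ for lengths and $e(-)$ for Hilbert--Samuel multiplicities. The symbol $\partial^\alpha$ always denotes a \emph{Hasse} derivative, so that $g(y+s)=\sum_\alpha(\partial^\alpha g)(y)s^\alpha$.

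\begin{definition}[see \cite{FO18,BJ20}]\label{def:thresholds}
For a divisor $E$ over $X$ we set
\[
S(E)=\frac1d\int_0^\infty\vol(H-tE)\,dt,\qquad
T(E)=\sup_{m\geq1,\ D\in|mH|}\frac{\ord_ED}{m}.
\]
Then $\delta(X,H)=\inf_EA(E)/S(E)$ and $\alpha(X,H)=\inf_EA(E)/T(E)$. If $-K_X=rH$ with $r>0$, we call $X$ \emph{uniformly K-stable} when $\delta(X,H)>r$.
\end{definition}

If $(f_i)$ is a basis of $H^0(X,mH)$ compatible with the filtration by $\ord_E$, then $\sum_i\ord_E(f_i)/(mh_X(m))$ tends to $S(E)$ as $m\to\infty$, by dominated convergence.

\begin{definition}
Let $x$ be a closed point of a smooth variety $U$, and $\fb$ a non-zero ideal. The \emph{Arnold multiplicity} $\Arn_x(\fb)$ is the supremum of $\ord_E(\fb)/A(E)$ over the divisors $E$ whose center contains $x$.
\end{definition}

\subsection{Cylinders}
Let $U$ be a smooth variety with arc space $J_\infty U$. A \emph{closed cylinder} is the preimage in $J_\infty U$ of a closed subset of some jet scheme $J_NU$, and its codimension is the codimension of that subset. If $C$ is an irreducible closed cylinder, then $\ord_C$ denotes the order of vanishing along its generic arc. The following result holds in every characteristic.

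\begin{theorem}[\cite{Zhu17}]\label{thm:Zhu}
Let $U$ be a smooth variety over $k$.
\begin{enumerate}
\item For each divisor $E$ over $U$ there is an irreducible closed cylinder $C$ with $\ord_C=\ord_E$ and $\codim C=A(E)$.
\item If $C$ is an irreducible closed cylinder that does not dominate $U$, then $\ord_C=q\ord_E$ for a divisor $E$ and an integer $q\geq1$, and $\codim C\geq qA(E)$.
\end{enumerate}
\end{theorem}

\section{Preliminary observations}\label{section:prelim}

\subsection{Restriction to smooth divisors}
The next lemma is inversion of adjunction on smooth varieties. We recall its proof by jets, which follows \cite{Mus02,EMY03}.

\begin{lemma}\label{lemma:restriction}
Let $Y=V(y)$ be a smooth prime divisor in a smooth variety $U$, and let $x\in Y$ be a closed point. If $\fb$ is an ideal with $\fb|_Y\neq0$ and $a\in\bN$, then
\[
\Arn_x(y^a\fb)\leq\max\{a,\Arn_x(\fb|_Y)\}.
\]
\end{lemma}

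\begin{proof}
Take a divisor $E$ whose center contains $x$, and put $s=\ord_Ey$ and $l=\ord_E\fb$. The cylinder of $E$ lies in an irreducible component $C$ of $\{\ord y\geq s,\ \ord\fb\geq l\}$, so $\codim C\leq A(E)$. Since $C$ is closed and stable under rescaling the parameter of the arcs, it contains the constant arc at $x$.

For $N\gg0$, the locus $\{\ord y\geq s\}\subset J_NU$ is smooth of codimension $s$ and contains the smooth subvariety $J_NY$. Hence a component of $C\cap J_\infty Y$ through the constant arc at $x$ has codimension at most $A(E)-s$ in $J_\infty Y$. In particular $s\leq A(E)$, and Theorem~\ref{thm:Zhu} gives $l\leq\Arn_x(\fb|_Y)\cdot(A(E)-s)$. The bound for $\ord_E(y^a\fb)=as+l$ follows.
\end{proof}

By restricting step by step to a general smooth curve through $x$, we obtain for every regular function $f$:
\begin{equation}\label{eqn:Izumi}
\ord_Ef\leq A(E)\cdot\ord_xf\quad\text{whenever $x$ lies in the center of $E$.}
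\end{equation}

\begin{lemma}\label{lemma:Bertini}
A general hyperplane section of $X$ through a given closed point $x\in X$ is smooth.
\end{lemma}

\begin{proof}
Say $x=(1:0:\dots:0)$. The dual variety of $X$ is irreducible of dimension at most $n$. If the lemma fails, it is therefore equal to the set of hyperplanes through $x$. Then $\partial F/\partial x_0$ vanishes on $X$, hence identically. As $X$ is smooth at $x$, some monomial $x_0^{d-1}x_i$ with $i\geq1$ occurs in $F$, and so $d=1$ in $k$. The other $n+1$ partial derivatives have a common zero in $\bP^{n+1}$. By Euler's formula it is a singular point of $X$, a contradiction.
\end{proof}

\subsection{Multiplicities along subvarieties}
Over $\bC$ the following bound is due to Pukhlikov \cite[Proposition 5]{Puk02}. We use his construction of residual cones. General polar hypersurfaces need not be reduced in characteristic $p$, so we keep the vertices of the cones generic.

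\begin{proposition}\label{prop:mult}
Let $1\leq j\leq n/2$, and let $Z$ be an effective cycle on $X$ that is numerically equivalent to $\mu H^j$. Then $\mult_WZ\leq\mu$ for every subvariety $W\subset X$ of dimension $j$.
\end{proposition}

\begin{proof}
We may assume that $W$ is contained in the support of $Z$. Let $u_1,\dots,u_j$ be vectors of length $n+2$ with indeterminate entries, generating a field $K/k$. Let $\widehat W\subset\bP^{n+1+j}_K$ be the cone over $W$, with coordinates $(z_0:t_1:\dots:t_j)$ where $z_0$ lies in the affine cone over $W$. Put
\[
z_i=z_{i-1}+t_iu_i,\qquad G_i=\frac{F(z_i)-F(z_{i-1})}{t_i},\qquad
\Gamma=\widehat W\cap V(G_1,\dots,G_j).
\]
Each $G_i$ is a form of degree $d-1$. If $z_0=0$, then the equations $G_i=0$ force $t_1,\dots,t_j$ to vanish in turn, so $z_0\neq0$ on $\Gamma$. As the span of the $u_i$ misses $W$, no $z_i$ vanishes on $\Gamma$. Thus $z_j$ defines a morphism $\varphi\colon\Gamma\to X_K$.

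We count dimensions before specializing to generic $u_i$. Fix $(z_0,t)$ and $u_1,\dots,u_{i-1}$, with $z_{i-1}$ a point of $X$. If $t_i\neq0$, then $G_i=0$ says that $z_i$ lies on $X$. If $t_i=0$, it says that $u_i$ is tangent to $X$ at $z_{i-1}$. In both cases this is one condition on $u_i$. If $t\neq0$ and $i$ is the last index with $t_i\neq0$, then asking that $z_j=z_i$ lie on $Z$ imposes $j$ more conditions on $u_i$. Since $\dim\widehat W=2j$, it follows that $\Gamma$ has dimension $j$, and that $\varphi^{-1}(Z)$ is finite away from $\Sigma=\Gamma\cap V(t_1,\dots,t_j)$. In particular $\deg\Gamma=(d-1)^j\deg W$.

The pairs $(z_0,u)$ with all $u_i$ tangent to $X$ at $z_0$ form a vector bundle over $W$, of total dimension $j(n+2)$. The scheme $\Sigma$ is the generic fiber of its projection to the space of the $u_i$. It is non-empty, being cut out in $W_K$ by $j$ forms of degree $d-1$. So $\Sigma$ is a single reduced point lying over the generic point of $W$, and $\deg_K\Sigma=(d-1)^j\deg W$ by B\'ezout's theorem. As $\Sigma$ is defined in $\Gamma$ by $j$ equations, $\Gamma$ is regular at $\Sigma$.

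The pullback $\varphi^*Z$ is an effective $0$-cycle of degree $\mu\deg\Gamma=\mu\deg_K\Sigma$. It remains to see that its coefficient at $\Sigma$ is at least $\mult_WZ$. Let $Z'$ be a component of $Z$ containing $W$. The coefficient of $\varphi^*Z'$ is the multiplicity of the parameter ideal given, on $\Gamma\times_kZ'$, by the equations of the graph of $\varphi$ \cite[\S7.1, \S8.1]{Ful98}. This is at least the multiplicity of the local ring. The latter equals $\mult_WZ'$, because $\Gamma\times_kZ'\to Z'$ is flat with regular fiber at the point in question.
\end{proof}

The multiplicity along $W$ equals the multiplicity at a general closed point of $W$. So the closed points $z$ with $\mult_zZ>\mu$ form a set of dimension at most $j-1$. When $2j<n$, the weak Lefschetz theorem in \'etale cohomology shows that the proposition applies to \emph{every} effective cycle of codimension $j$, with $\mu=\deg Z/d$. The case $j=1$ and \eqref{eqn:Izumi} give:

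\begin{corollary}\label{cor:big_center}
If the center of $E$ on $X$ has positive dimension, then $T(E)\leq A(E)$. \qed
\end{corollary}

\begin{example}\label{example:Fermat}
Let $q$ be a power of the characteristic $p>0$, and let $F=\sum_ix_i^{q+1}$. For a point $a$ of $X$ we have
\[
F(a+y)=\sum_ia_i^qy_i+\sum_i(a_i+y_i)y_i^q.
\]
So the equation of the tangent hyperplane belongs to the Frobenius power $\fm_a^{[q]}\subset\cO_{X,a}$. Every tangent hyperplane section thus has multiplicity at least $d-1$, and $F$-pure threshold at most $1/(d-1)$, whatever the dimension.
\end{example}

\section{Radii of a divisorial valuation}\label{section:radii}

Let $U\subset\bA^N$ be a smooth variety of dimension $n$ passing through the origin $x$. Let $E$ be a divisor with center $x$, and write $v=\ord_E$, $A=A(E)$ and
\[
\fa_l=\{g\in\cO_{U,x}\mid v(g)\geq l\},\qquad c(l)=\ell(\cO_{U,x}/\fa_l).
\]
Let $\gamma\in U(L[[t]])$ be the generic arc of the cylinder of $E$.

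Take indeterminates $a_{ij}$ for $1\leq i\leq n$ and $1\leq j\leq N$. Put $K=k(a_{ij})$ and $y_i=\sum_ja_{ij}x_j$. The completion of $U_K$ at $x$ is $K[[y_1,\dots,y_n]]$. We extend $v$ to this ring as the order along $\gamma$, viewed as an arc with coefficients in $L(a_{ij})$. If the $g_\beta$ are defined over $k$, then $v(\sum_\beta a^\beta g_\beta)=\min_\beta v(g_\beta)$. In particular the extension does not change $c(l)$.

\begin{definition}
Write $y_i(\gamma)=\sum_{s\geq1}y_{i,s}t^s$. Let $K_i$ be the algebraic closure in $L(a_{ij})$ of the field generated over $K$ by all $y_{l,s}$ with $l\leq i$. The \emph{$i$-th radius} of $E$ is
\[
\rho_i=\inf\{s\mid y_{i,s}\notin K_{i-1}\}.
\]
\end{definition}

\begin{proposition}\label{prop:radii}
The radii have the following properties:
\begin{enumerate}
\item $1\leq\rho_1\leq\dots\leq\rho_n$ and $\rho_1+\dots+\rho_n\leq A$;
\item $v(\partial^\alpha g)\geq v(g)-|\alpha|\rho_i$ for all $g\in K[[y_1,\dots,y_i]]$ and $\alpha\in\bN^i$;
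\item $c(l)\geq l^n/(n!\,\rho_1\cdots\rho_n)$ for all $l\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Exchanging two rows of the matrix $(a_{ij})$ gives a $k$-automorphism that preserves $v$ and exchanges the corresponding coordinates $y_i$. We use this symmetry twice.

$(a)$ Exchanging $y_i$ and $y_{i+1}$ shows that $y_{i+1,s}\in K_{i-1}$ for $s<\rho_i$, whence $\rho_i\leq\rho_{i+1}$. Now take non-negative integers $b_i\leq\rho_i$. For $M\gg0$, each $y_{i,s}$ with $s<b_i$ is algebraic over the field generated over $K$ by the $y_{l,s'}$ with $l<i$ and $s'<M$. So the coefficients $y_{i,s}$ with $s<M$ have transcendence degree at most $\sum_i(M-b_i)$ over $K$. By Theorem~\ref{thm:Zhu} this degree equals $nM-A$. Therefore $\sum_ib_i\leq A$.

$(b)$ Substitute $y_l(\gamma)$ for $y_l$ when $l<i$, and $Y+\sum_{s<\rho_i}y_{i,s}t^s$ for $y_i$. Then $g$ becomes $\sum_bP_b(t)Y^b$ with $P_b\in K_{i-1}[[t]]$. Since $y_{i,\rho_i}$ is transcendental over $K_{i-1}$, we have
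\[
v(g)=\min_b\,(\ord_tP_b+b\rho_i).
\]
Hasse derivatives in $y_i$ correspond to Hasse derivatives in $Y$, so the inequality holds for them. By symmetry it holds for derivatives in each $y_l$ with $l\leq i$, and we conclude by composition.

$(c)$ Let $g$ be a non-zero polynomial in the $y_i$, with leading monomial $y^\alpha$ for the lexicographic order with $y_n>\dots>y_1$. Its derivative of order $\alpha_n$ in $y_n$ is a polynomial in $y_1,\dots,y_{n-1}$. Continuing in this way we reach a non-zero constant, so $(b)$ gives $v(g)\leq\sum_i\alpha_i\rho_i$. Hence the monomials $y^\alpha$ with $\sum_i\alpha_i\rho_i<l$ are linearly independent modulo $\fa_l$. Their number is at least the volume of the corresponding simplex.
\end{proof}

We record two consequences. Some derivative of $g$ of order $\ord_xg$ is a unit, so $(b)$ gives
\begin{equation}\label{eqn:Izumi_radius}
v(g)\leq\rho_n\ord_xg.
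\end{equation}
By $(a)$ we have $\rho_1\cdots\rho_n\leq(A/n)^n$. So $(c)$ recovers the inequality of \cite{dFEM04}: for an $\fm_x$-primary ideal $J$,
\begin{equation}\label{eqn:dFEM}
v(J)\leq \frac An\,e(J)^{1/n}.
\end{equation}

\section{Weighted multiplicities of cycles}\label{section:cycles}

In this section $E$ is a divisor over $X$ whose center is a closed point $x$. We choose an affine chart $\bA^{n+1}$ with origin $x$, and keep the notations of Section~\ref{section:radii} for $U=X\cap\bA^{n+1}$.

\begin{definition}
For a subvariety $Z\subseteq X$ of dimension $s$ containing $x$, we let
\[
e_v(Z)=\lim_{l\to\infty}\frac{e(\fa_l\cO_{Z,x})}{l^s}
=\lim_{l\to\infty}\frac{\ell(\cO_{Z,x}/\fa_l\cO_{Z,x})}{l^s/s!}.
\]
The two limits exist and agree by the volume--multiplicity formula for graded families of ideals \cite{LM09,Cut14}. We put $e_v(Z)=0$ if $x\notin Z$, and extend $e_v$ linearly to cycles.
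\end{definition}

Note that $e_v(X)>0$ by Proposition~\ref{prop:radii}.

\begin{lemma}\label{lemma:Bezout}
If $D\in|mH|$ does not contain the positive-dimensional subvariety $Z$, then $e_v(Z\cdot D)\geq v(D)\,e_v(Z)$.
\end{lemma}

\begin{proof}
We may assume that $x\in Z\cap D$. If $f$ is a local equation of $D$, then $f^l$ belongs to $\fa=\fa_{lv(f)}$. Hence $e(\fa\cO_{Z,x})\leq e(\fa;\cO_{Z,x}/f^l)=l\cdot e(\fa;\cO_{Z,x}/f)$. Divide by $l^{\dim Z}$ and let $l\to\infty$.
\end{proof}

Our goal is the following upper bound.

\begin{proposition}\label{prop:cycles}
For every effective cycle $Z$ of codimension $j\geq1$ on $X$,
\[
e_v(Z)\leq\left(\frac1d+\frac2n\right)A^j\cdot\deg Z\cdot e_v(X).
\]
\end{proposition}

We may assume that $Z$ is a subvariety through $x$, of dimension $s=n-j$. The generic projection $\pi=(y_1,\dots,y_{s+1})$ is finite on the affine part of $Z_K$. Let $h\in K[y_1,\dots,y_{s+1}]$ be an equation of the divisor $\pi_*Z_K$; it has degree $\deg Z$. As $\rho_n\leq A$, the proposition follows from the next two lemmas.

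\subsection{Comparison with the projection}

\begin{lemma}\label{lemma:projection}
We have $e_v(Z)\leq v(h)\,\rho_n^{j-1}\,e_v(X)$.
\end{lemma}

\begin{proof}
Let $\widehat\cO=K[[y_1,\dots,y_n]]$, and let $B$ be the completed local ring of $Z_K$ at $x$. Put $M=B[[\sigma_{s+2},\dots,\sigma_n]]$, with $j-1$ new variables. We make $M$ an $\widehat\cO$-algebra by sending $y_i$ to $y_i$ for $i\leq s+1$, and to $y_i+\sigma_i$ otherwise. So $g$ is sent to $\sum_\alpha(\partial^\alpha g)|_Z\,\sigma^\alpha$, and Proposition~\ref{prop:radii}$(b)$ gives
\[
\ell(M/\fa_lM)\geq\sum_{\alpha\in\bN^{j-1}}\ell\big(B/\fa_{l-|\alpha|\rho_n}B\big).
\]
Summing over $l\leq N$ we get
\begin{equation}\label{eqn:lower}
\sum_{l\leq N}\ell(M/\fa_lM)\geq\frac{e_v(Z)}{\rho_n^{j-1}}\cdot\frac{N^n}{n!}+o(N^n).
\end{equation}

On the other hand $M$ is a finite torsion $\widehat\cO$-module. Its associated divisor is the pullback of the contribution of the germ $(x\in Z_K)$ to $\pi_*Z_K$. So in a prime filtration of $M$, the height one primes $(h_1),\dots,(h_b)$, listed with repetitions, are such that $h_1\cdots h_b$ divides $h$. Since $v$ is a valuation,
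\[
\ell\big(\widehat\cO/(\fa_l,h_i)\big)=c(l)-c(l-v(h_i)).
\]
A prime of height at least two contributes $O(l^{n-2})$, because $\fm_x^l\subseteq\fa_l$. Therefore
\[
\sum_{l\leq N}\ell(M/\fa_lM)\leq v(h)\,c(N)+O(N^{n-1}).
\]
Comparing with \eqref{eqn:lower} proves the lemma.
\end{proof}

\subsection{Order of vanishing of the projection}

\begin{lemma}\label{lemma:Chow}
We have $v(h)\leq\left(\frac1d+\frac2n\right)A\deg Z$.
\end{lemma}

\begin{proof}
Put $w=\rho_{s+1}$. The last $j$ radii are at least $w$, so $w\leq A/j$. We separate two cases.

\medskip
\textsc{Case 1: $2j\geq n$.} Some derivative of $h$ of order $\deg Z$ is a non-zero constant. By Proposition~\ref{prop:radii}$(b)$ we get $v(h)\leq w\deg Z\leq\frac2nA\deg Z$.

\medskip
\textsc{Case 2: $2j<n$.} Put $\mu=\deg Z/d$. We regard $h$ as a polynomial on $\bA^{n+1}_K$. After clearing denominators we can write $h=\sum_\beta a^\beta h_\beta$, where $h_\beta\in k[x_1,\dots,x_{n+1}]$ has degree at most $\deg Z$. Let $J$ be the ideal generated by the $\partial^\alpha h_\beta$ with $|\alpha|\leq\mu$, the derivatives being taken in the variables $x_i$.

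We claim that $\dim V(J)\leq j-1$. Let $z\in\bA^{n+1}(k)$. The fiber of $\pi$ through $z$ is a generic linear space of codimension $s+1$ through $z$, so it contains no other point of $Z_K$. If $z\notin Z$, then $h(z)\neq0$. If $z\in Z$, then the forms $y_i-y_i(z)$ with $i\leq s$ generate a reduction of the maximal ideal of $\cO_{Z_K,z}$. By the projection formula, $h$ vanishes to order $\mult_zZ$ on the line that they define through $\pi(z)$. In both cases
\[
\min_\beta\ord_zh_\beta=\ord_zh\leq\mult_zZ.
\]
So $\mult_zZ>\mu$ at each closed point of $V(J)$, and the claim follows from Proposition~\ref{prop:mult}.

Restrict $J$ to a general linear space of dimension $n+2-j$ through $x$. At $x$ it becomes either the unit ideal, or a primary ideal of multiplicity at most $(\deg Z)^{n+2-j}$ by B\'ezout's theorem. From Lemma~\ref{lemma:restriction} and \eqref{eqn:dFEM} we obtain
\begin{equation}\label{eqn:Arn_J}
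\Arn_x(J)\leq\frac{\deg Z}{n+2-j}.
\end{equation}

Next we thicken $\gamma$ inside the ambient space. Let $u(t)$ be an arc of $\bA^{n+1}$ whose coefficients are new indeterminates, and let $\tilde v$ be the order along $\gamma+t^wu$. This is the generic arc of a closed cylinder of $\bA^{n+1}$, determined by $\gamma$ modulo $t^w$. The coefficients of $\gamma$ modulo $t^w$ have transcendence degree at least $nw-A$. So the cylinder has codimension at most $A+w$, and by Theorem~\ref{thm:Zhu}
\begin{equation}\label{eqn:thick}
\tilde v(J)\leq(A+w)\Arn_x(J).
\end{equation}

The polynomial $h$ depends only on $y_1,\dots,y_{s+1}$. So Taylor's formula and Proposition~\ref{prop:radii}$(b)$ give $\tilde v(h)\geq v(h)$. The arc $\gamma+t^wu$ does not involve the $a_{ij}$, hence $\tilde v(h_\beta)\geq v(h)$ for all $\beta$. Differentiating $h_\beta(\gamma+t^wu)$ with respect to the constant terms of $u$, we find $\tilde v(\partial^\alpha h_\beta)\geq\tilde v(h_\beta)-|\alpha|w$. Thus $\tilde v(J)\geq v(h)-\mu w$. Together with \eqref{eqn:Arn_J} and \eqref{eqn:thick}, this yields
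\[
v(h)\leq\left(\frac wd+\frac{A+w}{n+2-j}\right)\deg Z
\leq\left(\frac1d+\frac{j+1}{j(n+2-j)}\right)A\deg Z.
\]
The last fraction is at most $2/n$. Indeed this amounts to $n(j-1)\geq2j(j-2)$, which holds since $n>2j$.
\end{proof}

\section{The stability threshold}\label{section:delta}

\subsection{Linear systems that vanish to high order}
We put $B=1+2d/n$.

\begin{proposition}\label{prop:tail}
There is a constant $C$, depending only on $n$ and $d$, with the following property. Let $E$ be a divisor over $X$ with log discrepancy $A$, and let $l\geq1$ and $\lambda>A$. Then the space $V=\{f\in H^0(X,lH)\mid\ord_Ef\geq\lambda l\}$ satisfies
\[
\dim V\leq\exp\left(-\frac nB\Big(\frac\lambda A-1\Big)\right)\cdot\frac{d\,l^n}{n!}+Cl^{n-1}.
\]
\end{proposition}

\begin{proof}
We may assume that $V\neq0$. By Corollary~\ref{cor:big_center} the center of $E$ is then a closed point $x$. Let $M$ be the moving part of $V$ on the normalized blow-up of its base ideal, and set
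\[
b_j=\frac{M^j\cdot H^{n-j}}{d\,l^j}\qquad(0\leq j\leq n).
\]

\medskip
\textsc{Step 1: $\dim V\leq b_n\,d\,l^n/n!+Cl^{n-1}$.} Take a complete flag of smooth linear sections of $X$, ending at a point outside the base locus. The associated valuation takes $\dim V$ distinct values on $V\setminus\{0\}$, all lying in $[0,dl]^n\cap\mathbb{Z}^n$. Let $P$ be their convex hull. If $P$ has positive volume, then $M$ is big and $P$ lies in its Okounkov body. So in any case $\vol(P)\leq M^n/n!$ by \cite[Theorem 2.3]{LM09}. A convex subset of $[0,dl]^n$ contains at most its volume plus $Cl^{n-1}$ lattice points, for a suitable $C$.

\medskip
\textsc{Step 2: the bound on $b_n$.} We may assume that $b_n>0$. We run the intersection algorithm of St\"uckrad and Vogel \cite{SV82}. Start with $\Gamma_0=X$, and for general members $D_1,\dots,D_n$ of $V$ write
\[
\Gamma_{j-1}\cdot D_j=Z_j+\Gamma_j,
\]
where $Z_j$ is the part supported in the base locus. Then $\deg\Gamma_j=M^j\cdot H^{n-j}$, so $\deg Z_j=d\,l^j(b_{j-1}-b_j)$. By Lemma~\ref{lemma:Bezout},
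\[
e_v(Z_j)+e_v(\Gamma_j)\geq\lambda l\cdot e_v(\Gamma_{j-1}).
\]
Moreover $e_v(\Gamma_n)=0$, because $x$ is a base point. Hence $e_v(X)\leq\sum_je_v(Z_j)/(\lambda l)^j$. Putting $\theta=A/\lambda<1$ and applying Proposition~\ref{prop:cycles}, we find
\[
1\leq B\sum_{j=1}^n(b_{j-1}-b_j)\theta^j=B(1-\theta)\sum_{j\geq1}(1-b_j)\theta^j,
\]
where $b_j=b_n$ for $j>n$.

The Khovanskii--Teissier inequalities hold in any characteristic \cite[\S1.6]{Laz04}, and they give $b_j\geq b_n^{j/n}$. Thus $1-b_j\leq\frac jn\log(1/b_n)$ for all $j\geq1$, and
\[
1\leq\frac Bn\cdot\frac\theta{1-\theta}\cdot\log\frac1{b_n}.
\]
This is the bound on $b_n$ that we need.
\end{proof}

\begin{corollary}\label{cor:basis}
There is a constant $C'$, depending only on $n$ and $d$, such that for every divisor $E$ over $X$ and every basis $(g_i)$ of $H^0(X,lH)$,
\[
\sum_i\ord_Eg_i\leq A(E)\cdot\left[\Big(1+\frac1n+\frac{2d}{n^2}\Big)\,l\,h_X(l)+C'l^n\right].
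\]
\end{corollary}

\begin{proof}
The case $l=0$ is trivial. Otherwise the sum is at most $l\int_0^\infty\dim V_\lambda\,d\lambda$, where $V_\lambda=\{f\mid\ord_Ef\geq\lambda l\}$. A member of $|lH|$ has multiplicity at most $dl$ at any point, so $V_\lambda=0$ for $\lambda>dA(E)$ by \eqref{eqn:Izumi}. Bound $\dim V_\lambda$ by $h_X(l)$ for $\lambda\leq A(E)$, and by Proposition~\ref{prop:tail} otherwise. The exponential has integral at most $A(E)B/n$.
\end{proof}

\subsection{Reduction to a linear section after \cite{AZ22}}

\begin{theorem}\label{thm:delta}
If $2\leq d\leq n^2/2$, then $\delta(X,H)\geq(n+1)/(2\sqrt{2d}+6)$.
\end{theorem}

\begin{proof}
Let $E$ be a divisor over $X$, and $x$ a closed point of its center. Put $s=\lceil\sqrt{2d}\,\rceil$, so that $2\leq s\leq n$. By Lemma~\ref{lemma:Bertini} there is a chain of smooth linear sections
\[
X=Y_0\supset Y_1\supset\dots\supset Y_{n-s}=Y\ni x,
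\]
where $Y_i$ is cut out in $Y_{i-1}$ by a linear form $\xi_i$.

Given $0\neq f\in H^0(X,mH)$, divide it by the largest possible power $\xi_1^{\alpha_1}$ and restrict it to $Y_1$. Then do the same with $\xi_2$, and so on. We obtain $\alpha(f)\in\bN^{n-s}$ and a non-zero section $g(f)\in H^0(Y,(m-|\alpha(f)|)H)$. The lexicographic order on $\alpha$ defines a filtration of $H^0(X,mH)$ whose graded pieces are the spaces $H^0(Y,(m-|\alpha|)H)$.

Choose a basis $(f_i)$ that is compatible with this filtration and with the filtration by $\ord_E$. For each $\alpha$, the sections $g(f_i)$ with $\alpha(f_i)=\alpha$ form a basis of $H^0(Y,(m-|\alpha|)H)$. Since $h_Y(l)=d\,l^s/s!+O(l^{s-1})$, we have for $1\leq\nu\leq n-s$:
\begin{align*}
N_\nu:=\sum_i\alpha_\nu(f_i)&=\sum_\alpha\alpha_\nu\,h_Y(m-|\alpha|)=\frac{m\,h_X(m)}{n+1}+O(m^n),\\
\sum_i\deg g(f_i)&=m\,h_X(m)-\sum_\nu N_\nu=\frac{s+1}{n+1}\,m\,h_X(m)+O(m^n).
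\end{align*}
Apply Corollary~\ref{cor:basis} on $Y$ for each $\alpha$. As $2d\leq s^2$, we get
\[
\Arn_x\Big(\prod_ig(f_i)\Big)\leq\Big(2+\frac1s\Big)\frac{s+1}{n+1}\,m\,h_X(m)+O(m^n).
\]
Applying Lemma~\ref{lemma:restriction} along the chain gives
\[
\frac{\sum_i\ord_Ef_i}{A(E)}\leq\max\Big\{N_1,\dots,N_{n-s},\ \Arn_x\Big(\prod_ig(f_i)\Big)\Big\}.
\]
Divide by $m\,h_X(m)$ and let $m\to\infty$. We obtain $S(E)/A(E)\leq(2s+3+1/s)/(n+1)$, and the numerator is at most $2\sqrt{2d}+6$.
\end{proof}

\begin{corollary}\label{cor:higher_index}
If $X$ has index $r\geq2$ and $n\geq14r^2$, then $X$ is uniformly K-stable.
\end{corollary}

\begin{proof}
We have $2\leq d\leq n$ and $6r\leq3r^2\leq3n/14$. Therefore
\[
r\big(2\sqrt{2d}+6\big)\leq\Big(\sqrt{4/7}+\frac3{14}\Big)n<n+1,
\]
and Theorem~\ref{thm:delta} gives $\delta(X,H)>r$.
\end{proof}

\section{The trace of Frobenius and the $\alpha$-invariant}\label{section:alpha}

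In this section $k$ has characteristic $p>0$, and $n\geq3$. In characteristic $0$, the index one case of Theorem~\ref{thm:A} is Fujita's theorem \cite{Fuj19}, combined with the equivalence of K-stability and uniform K-stability \cite{LXZ22}.

\subsection{Divisors that are not log canonical}

\begin{proposition}\label{prop:non_lc}
Let $D\in|mH|$, and let $E$ be a divisor over $X$ with log discrepancy $A$. Assume that $\lambda=\ord_E(D)/m>A$. Then $d>n$, the center of $E$ is a closed point, and the radii of $E$ satisfy
\[
\lambda\left(\frac{\lambda-A}{d-n}\right)^{n-1}\leq d\,\rho_1\cdots\rho_n.
\]
\end{proposition}

\begin{proof}
The center is a closed point by Corollary~\ref{cor:big_center}. We take it as the origin of an affine chart, and write $v=\ord_E$. Let $R$ be the coordinate ring of $X\cap\bA^{n+1}$, filtered by degree, so that $R_{\leq l}=H^0(X,lH)$. Let $f\in R_{\leq m}$ be an equation of $D$, and put $b=d-n-1$.

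\medskip
\textsc{Step 1: the trace map.} The Poincar\'e residue $\Omega$ generates $\omega_R$, and its divisor on $X$ is $b-1$ times the hyperplane at infinity. Through $\Omega$, the trace of Frobenius becomes a surjective $p^{-1}$-linear map $\Phi\colon R\to R$. Every $p^{-e}$-linear map $R\to R$ is of the form $\Phi^e(g\cdot-)$ \cite[\S1.3]{BK05}.

On a smooth variety the trace sends $\omega(pG)$ to $\omega(G)$ for every divisor $G$. We apply this to multiples of $H$, and, as in \cite{HW02}, to multiples of $E$ near its generic point. Since $g\Omega$ has order $v(g)+A-1$ along $E$, we get
\begin{equation}\label{eqn:trace}
p\deg\Phi(g)\leq\deg g+(p-1)b,\qquad p\,v(\Phi(g))\geq v(g)-(p-1)A.
\end{equation}

\medskip
\textsc{Step 2: a family of filtrations.} By extending bases from $R_{\leq l-1}$ to $R_{\leq l}$, we find a basis $(e_i)$ of $R$ compatible with both the degree and $v$. For $\epsilon\geq0$ we set
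\[
\cF_\epsilon\Big(\sum_ic_ie_i\Big)=\min_{c_i\neq0}\big(v(e_i)-\epsilon\deg e_i\big).
\]
Then $v\geq\cF_\epsilon\geq v-\epsilon\deg$. Checking on basis elements, we see that $\cF_\epsilon(gg')\geq\cF_\epsilon(g)+\cF_\epsilon(g')$. In the same way \eqref{eqn:trace} gives
\begin{equation}\label{eqn:compatible}
p^e\cF_\epsilon(\Phi^e(g))\geq\cF_\epsilon(g)-(p^e-1)(A+b\epsilon).
\end{equation}
Let $\overline\cF_\epsilon(g)=\lim_l\cF_\epsilon(g^l)/l\geq\cF_\epsilon(g)$. This function is again superadditive on products, and its value on a sum is at least the minimum of its values on the terms \cite[\S1.3.2]{BGR84}. Put
\[
\psi(\epsilon)=\min\{0,\overline\cF_\epsilon(x_1),\dots,\overline\cF_\epsilon(x_{n+1})\},
\]
so that $\overline\cF_\epsilon(g)\geq\psi(\epsilon)\deg g$. Each function $\epsilon\mapsto\cF_\epsilon(g)$ is concave, hence so is $\psi$. As $-\epsilon\leq\psi(\epsilon)\leq0$, it is continuous on $[0,\infty)$.

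\medskip
\textsc{Step 3: $\psi$ vanishes on an interval.} Choose $q=p^e$ and $N\in\bN$ such that $\beta=Nm/q$ satisfies $A/\lambda<\beta<1$. We claim that $\psi=0$ on
\[
I=\{\epsilon\geq0\mid(\beta+b)\epsilon<\beta\lambda-A\}.
\]
By Proposition~\ref{prop:mult}, we have $\ord_zf^N<q$ at all but finitely many closed points $z$. At such a point $f^N\notin\fm_z^{[q]}$, so the ideal $\Phi^e(f^NR)$ is not contained in $\fm_z$. This ideal therefore has finite colength. Hence there are monic non-constant polynomials $P_i$ in one variable, and $g_i\in R$, such that $P_i(x_i)=\Phi^e(f^Ng_i)$.

Take $g_0$ with $\Phi(g_0)=1$. For every $q'=p^{e'}$ we then have
\[
P_i(x_i)=\Phi^{e+e'}\Big((f^Ng_i)^{q'}g_0^{(q'-1)/(p-1)}\Big).
\]
Apply \eqref{eqn:compatible} and let $e'\to\infty$. Since $\overline\cF_\epsilon(f)\geq m(\lambda-\epsilon)$, we obtain
\[
\cF_\epsilon(P_i(x_i))\geq\beta\lambda-A-(\beta+b)\epsilon+C\psi(\epsilon),
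\]
where $C\geq0$ does not depend on $\epsilon$. Near a zero of $\psi$ in $I$, the right-hand side is positive. As $P_i$ is monic, this forces $\overline\cF_\epsilon(x_i)\geq0$. So the zero set of $\psi$ is open in $I$. It is also closed and contains $0$, which proves the claim.

\medskip
\textsc{Step 4: counting.} Take $0<\epsilon'<\epsilon$ with $\epsilon\in I$. Since $\psi(\epsilon)=0$, there is a constant $C_1$ such that $\cF_\epsilon(g)\geq-(\epsilon-\epsilon')\deg g-C_1$ for all $g\in R$. For $g=e_i$ this reads $v(e_i)\geq\epsilon'\deg e_i-C_1$. So $R/\fa_l$ is spanned by polynomials of degree at most $(l+C_1)/\epsilon'$, and
\[
c(l)-c(l-\lambda m)=\dim R/(\fa_l,f)\leq\frac{dm\,(l/\epsilon')^{n-1}}{(n-1)!}+O(l^{n-2}).
\]
Summing over $l,\ l-\lambda m,\ l-2\lambda m,\dots$ gives $e_v(X)\leq d/(\lambda\epsilon'^{\,n-1})$. By Proposition~\ref{prop:radii}$(c)$ we conclude that
\[
\lambda\epsilon^{n-1}\leq d\,\rho_1\cdots\rho_n\quad\text{for all }\epsilon\in I.
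\]
If $d\leq n$, then $\beta+b<0$ and $I$ is unbounded, which is absurd. So $d>n$, and the statement follows by letting $\beta\to1$.
\end{proof}

\begin{theorem}\label{thm:alpha}
We have $\alpha(X,H)\geq\min\{1,n/d\}$. If $d>n$, then equality holds if and only if some hyperplane section of $X$ has a point of multiplicity $d$.
\end{theorem}

\begin{proof}
For $d\leq n$ the inequality is part of Proposition~\ref{prop:non_lc}. Let $d>n$. If $\lambda>dA/n$, then the left-hand side in that proposition exceeds $d(A/n)^n$. This contradicts $\rho_1\cdots\rho_n\leq(A/n)^n$.

Now let $(E_i)$ be a sequence with $T(E_i)/A(E_i)\to d/n$. For large $i$ the center of $E_i$ is a closed point $z_i$. The same two inequalities show that the product of the numbers $\rho_j(E_i)/A(E_i)$ tends to $n^{-n}$, while their sum is at most $1$. Therefore
\begin{equation}\label{eqn:round}
\rho_n(E_i)/A(E_i)\longrightarrow1/n.
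\end{equation}
If $\alpha(X,H)=n/d$, such a sequence exists. By \eqref{eqn:Izumi_radius} and \eqref{eqn:round} there are then a point $z$ and a divisor $D\in|mH|$ with $\ord_zD>(d-1)m$. Since $\operatorname{Pic}X=\mathbb{Z}H$ by the Grothendieck--Lefschetz theorem, we may assume that $D$ is prime. If $D$ were not the tangent hyperplane section at $z$, then B\'ezout's theorem would give $2\ord_zD\leq dm$, a contradiction. So that section has multiplicity $d$. The converse follows by blowing up the point.
\end{proof}

\subsection{Hypersurfaces of index one}

\begin{theorem}\label{thm:index_one}
If $d=n+1$, then $X$ is uniformly K-stable.
\end{theorem}

\begin{proof}
We first bound $S(\ord_z)$ for a closed point $z$. By B\'ezout's theorem, at most one prime divisor $D\in|aH|$, with $a\geq 1$ arbitrary, has $\ord_zD>a\sqrt d$, and it satisfies $\ord_zD\leq ad$. So any $0\neq f\in H^0(X,mH)$ has
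\[
\ord_zf\leq m\sqrt d+(d-\sqrt d)\,a\ord_Df,
\]
where the last term is absent if $D$ does not exist. The sum of $a\ord_Df$ over a basis is at most $a\sum_{i\geq1}h_X(m-ia)=m\,h_X(m)/(n+1)+O(m^n)$. Hence
\[
S(\ord_z)\leq\kappa:=\sqrt d+\frac{d-\sqrt d}{n+1}<\sqrt{n+1}+1\leq n.
\]

For every $E$ we have $S(E)\leq\frac n{n+1}T(E)$, as in \cite{FO18,BJ20}. This holds in any characteristic. Indeed $S(E)$ is the first coordinate of the barycenter of an $n$-dimensional Okounkov body whose first projection is $[0,T(E)]$ \cite{LM09}.

Suppose that $\delta(X,H)\leq1$. Then there is a sequence $(E_i)$ with $\liminf_iS(E_i)/A(E_i)\geq1$. By the last inequality and Theorem~\ref{thm:alpha}, the ratio $T(E_i)/A(E_i)$ tends to $d/n$. So for large $i$ the center of $E_i$ is a closed point $z_i$, and \eqref{eqn:round} holds. Now \eqref{eqn:Izumi_radius} gives
\[
\frac{S(E_i)}{A(E_i)}\leq\frac{\rho_n(E_i)}{A(E_i)}\,S(\ord_{z_i})\leq\frac{\rho_n(E_i)}{A(E_i)}\,\kappa\longrightarrow\frac\kappa n<1.
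\]
This contradiction proves the theorem.
\end{proof}

\end{document}
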